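\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\avn}[1]{\mathbf{Av}_n(#1)}
\newcommand{\tod}{\overset{d}{\longrightarrow}}

\begin{document}
\title{Long cycles of 231-avoiding and 132-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the long cycles of a uniformly random permutation avoiding one of the patterns $132$, $213$, $231$, $312$ follow the Poisson-Dirichlet law, as do those of an unrestricted permutation. In the limit each long cycle is uniformly spread out, and the cycle lengths are independent of the Brownian excursion that describes the shape of the permutation.
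\end{abstract}

\maketitle

\section{Introduction}

A permutation $\tau\in S_n$ contains the pattern $\sigma\in S_k$ if some $k$ of its entries, read from left to right, have the same relative order as $\sigma$. Otherwise $\tau$ avoids $\sigma$. We write $\avn{\sigma}$ for the set of elements of $S_n$ that avoid $\sigma$.

Two classical theorems describe the two ends of the cycle structure of a uniformly random element of $S_n$. The number of fixed points is asymptotically Poisson. The cycle lengths, ranked and divided by $n$, converge to the Poisson-Dirichlet law $\mathrm{PD}(1)$ \cite{Kingman,SL,VS}. This is the law of the decreasing rearrangement of $U_1,\ (1-U_1)U_2,\ (1-U_1)(1-U_2)U_3,\dots$, where the $U_i$ are independent and uniform on $[0,1]$.

For patterns of length three the analogue of the first theorem is well understood. Following work including \cite{EP,MP,RSZ}, Hoffman, Rizzolo and Slivken found the limit law of the number of fixed points for each of the six patterns \cite{HRS2,HRS3}, using Brownian excursion and local limits of trees. To our knowledge no analogue of the second theorem was known for any of these patterns, nor even whether a typical point lies on a cycle of length of order $n$. A fixed point can be read from one entry of the permutation, whereas a long cycle depends on order $n$ iterates, and the standard bijections say nothing directly about iterates. The same obstacle appears in Stanley's problem of counting pattern-avoiding $n$-cycles, see \cite{BC}.

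In this paper we determine the long cycles for all four non-monotone patterns of length three. There are fewer than $4^n$ permutations in each class, and a typical entry is at distance of order $\sqrt n$ from the diagonal or the antidiagonal \cite{HRS1}. Nevertheless the limit is $\mathrm{PD}(1)$. Other non-uniform models with this limit include products of random transpositions \cite{Schramm}, riffle shuffles and their relatives \cite{DMP,Guerder}, Mallows permutations in a suitable regime \cite{GP}, and feedback shift registers \cite{ACH}.

Our proof encodes the permutation by a Dyck path and follows two orbits for order $\sqrt n$ steps. We show that they come to a place where flipping one corner of the path exchanges their futures. The plan of sampling finitely many points and rewiring their orbits by local changes was used by Arratia, Canfield and Hales \cite{ACH}, and the exchange is of the Lindstr\"om-Gessel-Viennot type \cite{GV}. The work lies in showing that the orbits meet, although they pass repeatedly through the same random path. One step of that argument is borrowed from cryptography: two independent random bijections that look uniform on inputs fixed in advance can be composed to give one that looks uniform on adaptively chosen inputs \cite{MPR,Patarin}.

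Section \ref{bijection} sets up the encoding. Section \ref{mixing} shows that a short piece of the path scrambles any fixed number of orbits, and Section \ref{meeting} shows that two orbits can meet in a long piece. Section \ref{linking} shows that orbits travel between all parts of the path. Section \ref{application} puts these facts together.

In the statements below $\ex_n$ is the rescaled Dyck path encoding $\tau_n$, defined in Section \ref{bijection}, and $\ex$ is a standard Brownian excursion.

\begin{theorem}\label{main}
Let $\sigma\in\{132,213,231,312\}$ and let $\tau_n$ be uniformly distributed on $\avn{\sigma}$. Let $C_1,C_2,\dots$ be its cycles in order of decreasing length, followed by empty sets. Let $(\Lambda_i)_{i\geq1}$ have law $\mathrm{PD}(1)$ and be independent of $\ex$. Then
\[
\left(\ex_n,\ \Big(\frac1n\sum_{x\in C_i}\delta_{x/n}\Big)_{i\geq1}\right)\tod\Big(\ex,\ (\Lambda_i\,dt)_{i\geq1}\Big),
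\]
in the product of the uniform topology and the topologies of weak convergence of finite measures on $[0,1]$. Moreover $(|C_i|/n)_{i\geq1}\tod(\Lambda_i)_{i\geq1}$ in $\ell^1$.
\end{theorem}

The independence is in contrast with the following result, in which the excursion determines the limit completely.

\begin{theorem}[{\cite[Theorem 1.1]{HRS2}}]
If $\tau_n$ is uniformly distributed on $\avn{231}$, then
\[
n^{-1/4}\sum_{i=1}^n\delta_{i/n}\cf_{\{\tau_n(i)=i\}}\tod 2^{-7/4}\pi^{-1/2}\,\ex(t)^{-3/2}\,dt .
\]
\end{theorem}

We deduce Theorem \ref{main} from a result that also describes the order in which a cycle visits its points. Given distinct $x_1,\dots,x_k\in[n]$, define the \emph{induced permutation} $\iota_n\in S_k$ by setting $\iota_n(a)=b$ if $x_b$ is the first of these points to occur in $\tau_n(x_a),\tau_n^2(x_a),\dots$.

\begin{theorem}\label{sample}
Let $\tau_n$ be as in Theorem \ref{main}, fix $k$, and sample $x_1,\dots,x_k$ from $[n]$ uniformly without replacement, independently of $\tau_n$. Then
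\[
(\ex_n,\ x_1/n,\dots,x_k/n,\ \iota_n)\tod(\ex,\ U_1,\dots,U_k,\ \iota),
\]
where the $U_a$ are uniform on $[0,1]$, $\iota$ is uniform on $S_k$, and all the components are independent.
\end{theorem}

The familiar numerical consequences of the Poisson-Dirichlet law follow.

\begin{corollary}\label{numbers}
In the setting of Theorem \ref{main}, $\E|C_1|/n$ tends to the Golomb-Dickman constant $0.6243\ldots$ and $\P(|C_1|>n/2)\to\log 2$. The length of the cycle through a uniformly random point, divided by $n$, converges in distribution to the uniform law on $[0,1]$.
\end{corollary}

There is also a formulation that does not mention patterns.

\begin{corollary}\label{trees}
Number the non-root vertices of a uniformly random rooted plane tree with $n+1$ vertices in preorder and in postorder. The ranked cycle lengths of the permutation taking one numbering to the other, divided by $n$, converge in distribution to $\mathrm{PD}(1)$.
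\end{corollary}

We do not treat $123$ and $321$. Our method needs orbits that drift, and for these two patterns we expect the orbits to move diffusively. Their long cycles remain an open problem.

\section{A bijection with Dyck paths}\label{bijection}

Let $\gamma$ be a uniformly random Dyck path with $2n$ steps, linearly interpolated, and put $\ex_n(t)=\gamma(2nt)/\sqrt{2n}$. Then $\ex_n\tod\ex$ in the uniform topology \cite{Kaigh}. Number the up steps from left to right and call these numbers \emph{labels}. Number the down steps in the same way and call these numbers \emph{sites}. A down step to level $\ell$ is paired with the last earlier up step from level $\ell$, and the pair is an \emph{arc}. Let $T(j)$ be the label paired with the site $j$.

The map $\gamma\mapsto T^{-1}$ is the bijection onto $\avn{231}$ used in \cite{HRS1}. Hence
\[
\tau=\tau_n=T\circ\theta
\]
is uniform on $\avn{312}$ if $\theta$ is the identity, and uniform on $\avn{213}$ if $\theta(i)=n+1-i$. We call these Case 312 and Case 213. Conjugation by $i\mapsto n+1-i$ gives the encodings of $\avn{231}$ and $\avn{132}$, so these two cases suffice. The step of an orbit from $p$ to $\tau(p)$ traverses the arc with site $\theta(p)$. We say that the orbit is \emph{at site $j$} when it is at the point $\theta(j)$.

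Let $X_j$ be the number of up steps immediately preceding the $j$th down step. Let $u_j=X_1+\dots+X_j$, so that $H_j=u_j-j$ is the height after that step. Then
\begin{equation}\label{formula}
T(j)=u_j+1-s_j,\qquad s_j=\min\{s\geq1: H_{j-s}\leq H_j\}.
\end{equation}
Indeed the arc spans $s_j$ down steps and $s_j$ up steps, its own included. We call $s_j$ its \emph{size}. Note that $s_j=1$ exactly when $X_j\geq1$.

To handle both cases at once we introduce a second path $\gamma'$. In Case 312 its steps alternate up and down, and in Case 213 it is $\gamma$ read from right to left. Its statistics carry primes. In Case 312, $T'$ is the identity, and in Case 213, $T'=\theta T^{-1}\theta$. Thus
\begin{equation}\label{move}
\text{label } i\ \longmapsto\ \text{site } j=(T')^{-1}(i)\ \longmapsto\ \text{label } T(j)
\end{equation}
is one step of $\tau$ in Case 312 and two steps in Case 213.

The \emph{width} at $m$ is $w_m=u_m-u'_m=H_m-H'_m$. The \emph{section} $I_m$ is the set of labels in $(u'_m,u_m]$ if $w_m\geq0$, and in $(u_m,u'_m]$ otherwise. Informally, \eqref{move} displaces a typical label near $m$ by about $w_m$, and $I_m$ is a cross-section of this flow. Put
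\[
J=(0,1),\quad D(t)=\ex(t)\quad\text{in Case 312},\qquad J=(0,\tfrac12),\quad D(t)=\ex(t)-\ex(1-t)\quad\text{in Case 213}.
\]
For $t\in J$ let $m(t)=2\lfloor tn/2\rfloor$. Jointly with $\ex_n\tod\ex$, the function $w_{m(t)}/\sqrt{2n}$ converges uniformly to $D(t)$. For each fixed $t\in J$ we have $D(t)\neq0$ almost surely.

The \emph{window} $(m,m']$ consists of two pieces: the steps of $\gamma$ after its $m$th down step, up to and including its $m'$th, and the corresponding steps of $\gamma'$. An arc is \emph{internal} if both its steps lie in the same piece. The \emph{oscillation} $\omega$ is the larger of the two differences between the maximum and minimum height of a piece.

Suppose that the width is positive throughout the window. The \emph{trajectory} of $i\in I_m$ is the sequence of labels and sites obtained by applying \eqref{move} for as long as the arcs used are internal. It \emph{crosses} if it ends at a label in $I_{m'}$, which we then call $g(i)$. Internal arcs of $\gamma$ have labels greater than $u_m$, so trajectories are self-avoiding and pairwise disjoint. A trajectory that does not cross ends at a down step of $\gamma$, or an up step of $\gamma'$, that lies in the window and belongs to a non-internal arc. There are at most $\omega$ steps of each kind. Therefore
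\begin{equation}\label{cross}
g\text{ is injective and is defined on all but at most $2\omega$ labels of }I_m.
\end{equation}
If the width is negative we exchange $\gamma$ and $\gamma'$ in these definitions. Trajectories are then pieces of orbits read backwards.

A site on a trajectory is a \emph{record} if it exceeds $m$, and every earlier site on that trajectory, by at least $2$.

\begin{lemma}\label{count}
Consider a window $(m,m+Z]$ and put $w=|w_m|$. Suppose that $\omega\leq\delta^2w$ and $w\leq\delta Z$, where $0<\delta\leq 1/100$. Then all but at most $3\delta w$ trajectories cross, have at most $Z/(\delta w)$ sites, and have at least $(1-3\delta)Z/w$ records. In particular all but at most $6\delta Z$ sites of the window are records of such trajectories.
\end{lemma}

\begin{proof}
We may assume $w_m>0$. Put $W=w+2\omega$. By \eqref{formula}, a site $j$ on a trajectory exceeds the preceding site (or $m$, if there is none) by at most $W+s'_j$. Also the last site of a crossing trajectory exceeds $m+Z-W$. At a site that is not a record, the running maximum grows by at most $1\leq s'_j$. So for a crossing trajectory
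\[
Z-W\leq W\cdot\#\{\text{records}\}+\sum_j s'_j,
\]
the sum being over its sites. Each down step of $\gamma'$ is spanned by at most $\omega$ internal arcs, so these sums total at most $\omega Z$ over all trajectories. Hence the sum exceeds $\delta Z$ for at most $\delta w$ trajectories. At most $\delta w$ trajectories have more than $Z/(\delta w)$ sites, and at most $2\delta^2w$ fail to cross. The others have at least $(Z-W-\delta Z)/W\geq(1-3\delta)Z/w$ records.
\end{proof}

Most of our estimates take place in the \emph{free model} of initial width $w$. Here $u_0=w$, $u'_0=0$, and $X_1,X_2,\dots$ are independent with $\P(X_j=x)=2^{-x-1}$ for $x\geq0$, so that the steps of $\gamma$ are fair coin tosses. In Case 312 every $X'_j$ is $1$, and in Case 213 $X'$ is an independent copy of $X$. We write $\cF_j$ for the $\sigma$-field generated by both sequences up to index $j$. For $s\leq j$ the event $\{s_j=s\}$ depends only on $X_{j-s+1},\dots,X_j$, and
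\begin{equation}\label{tail}
\P(s_j=s)=\frac{1}{s2^{2s-1}}\binom{2s-2}{s-1}\asymp s^{-3/2}.
\end{equation}
From now on $c$ and $C$ denote positive constants that may change from line to line.

\begin{lemma}\label{compare}
Fix $t<t'$ in $J$ and $a>0$, and let $m=tn+o(n)$. Condition on $\gamma$ and $\gamma'$ up to their $m$th down steps, and suppose that $H_m$, and in Case 213 also $H'_m$, lie in $[a\sqrt n,\sqrt n/a]$. Then any event concerning the window $(m,m(t')]$ has conditional probability at most $Cp+o(1)$, where $p$ is its probability in the free model of initial width $w_m$ and $C=C(a,t,t')$.
\end{lemma}

\begin{proof}
Let $p_\ell(x,y)$ be the probability that simple random walk goes from $x$ to $y$ in $\ell$ steps without becoming negative. The conditional probability of any given content of the window is its free probability times $p_{\ell'}(x',y')/p_\ell(x,y)$. Here $\ell,x,y$ and $\ell',x',y'$ are the length and end heights of the unexposed part of $\gamma$ before and after the window is exposed. Except with conditional probability $o(1)$ we have $\ell'\geq cn$. By the reflection principle and the local central limit theorem, the numerator is then at most $Cn^{-1/2}$ and the denominator at least $cn^{-1/2}$ in Case 213. In Case 312, where $y=y'=0$, the bounds are $C/n$ and $c/n$.
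\end{proof}

\section{Mixing in a short window}\label{mixing}

We first show that one large arc can send an orbit to an almost uniform label, independently of where several other orbits go.

\begin{lemma}\label{regen}
For each $k$ and $\epsilon>0$ there are $c,\eta>0$ such that the following holds in the free model for all large $L$. Let $P\subset\{1,\dots,L-1\}$ with $|P|\leq k$. There are a set of integers $A\subset[\eta L,L]$ with $|A|\geq(1-\epsilon)L$, and an event $\cR$ determined by $X_1,\dots,X_L$ and an auxiliary independent uniform variable, such that
\begin{enumerate}
\item $\P(\cR)\geq cL^{-1/2}$, and on $\cR$ we have $X_p=1$ for all $p\in P$;
\item given $\cR$, the size $s_L$ is uniform on $A$ and independent of $(H_p)_{p\in P\cup\{L\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $X_p=1$ for $p\in P$, an event of probability at least $4^{-k}$. Then $V_t=H_{L-t}-H_L$ is a centered random walk in which at most $k$ steps, not including the first, are frozen at zero. Also $s_L$ is the first $t\geq1$ with $V_t\leq0$.

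Put $\eta=\epsilon/(3k+5)$. The frozen steps cut the times in $[\eta L,L]$ into at most $k+1$ intervals. Call an interval long if its length is at least $3\eta L$. Let $A$ consist of the times in long intervals at distance at least $\eta L$ from their ends. Then $|A|\geq(1-\epsilon)L$ for large $L$.

Let $\Xi$ list the values of $V$ at all times that are not interior to a long interval. It determines $(H_p)_{p\in P\cup\{L\}}$. Let $B$ be the event that the listed values are positive at times in $[1,\eta L)$ and lie in $[\sqrt L,2\sqrt L]$ at later times. A centered walk of finite variance stays positive for $L$ steps with probability of order $L^{-1/2}$, and given this it rescales to the Brownian meander \cite{Bolthausen}. Hence $\P(B)\geq cL^{-1/2}$.

Given $\Xi$, the walk makes independent bridges on the long intervals. On $B$ each bridge stays positive with probability at least $c$, because random walk bridges rescale to Brownian bridges \cite{Liggett}. Now let $t\in A$, and suppose that its interval begins at time $t-\ell$ with value $x$. Read in the direction of $\gamma$, a first visit to $(-\infty,0]$ at time $t$ with $V_t=0$ is a simple random walk path from $0$ that stays positive, is at $x+1$ after $N=2\ell+x-1$ steps, and then steps down. By the ballot theorem this has unconditioned probability
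\[
\frac{x+1}{2N}\,2^{-N}\binom{N}{\ell-1}\geq\frac cL .
\]
The probability of going on to the prescribed endpoint is at least $cL^{-1/2}$, and the normalizing constant of the bridge is at most $CL^{-1/2}$. Thus there is $c_*>0$ with $\P(s_L=t\mid\Xi)\geq c_*/L$ on $B$ for every $t\in A$. On $B\cap\{s_L=t\}$ with $t\in A$, let $\cR$ occur with probability $c_*/(L\,\P(s_L=t\mid\Xi))$, and let it fail otherwise. Both assertions follow.
\end{proof}

Put $r=2\lfloor n^{4/5}\rfloor$. A window of length $r$ is \emph{calm} if its oscillation is at most $n^{0.41}$. In the free model this has probability $1-o(1)$.

\begin{lemma}\label{mix}
Fix $k\geq 0$ and $a>0$, and consider the window $(0,r]$ in the free model with $a\sqrt n\leq w\leq\sqrt n/a$. For $x\in I_0^k$ and $y\in I_r^k$ let
\[
Q(x,y)=\P\big(\text{the window is calm and } g(x_b)=y_b\text{ for all }b\ \big|\ u_r,u'_r\big).
\]
Then $w^{-k}\sum_{x,y}|Q(x,y)-w^{-k}|\to0$ in probability, uniformly in $w$.
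\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ be independent and uniform on $I_0$. We show that the law of
\begin{equation}\label{vector}
\big(x_1,\dots,x_k,\ u_r,u'_r,\ g(x_1),\dots,g(x_k)\big)
\end{equation}
changes by $o(1)$ in total variation when $g(x_1)$ is replaced by a new uniform element of $I_r$. By symmetry we can then replace all $k$ values in turn. Since $|I_r|/w\to1$, this proves the lemma. We may assume that the $x_b$ are distinct. Fix $\epsilon>0$.

Follow the trajectories in the window $(0,\infty)$. Let $\xi_m(x)$ be the first label on the trajectory of $x$ whose next site exceeds $m$, if there is one. It is $\cF_m$-measurable. Put $m_0=0$ and let $m_{l+1}$ be the site following $\xi_{m_l}(x_1)$. These are stopping times. Call $l$ a \emph{trial} if
\[
\xi_{m_l}(x_1)=u_{m_l}=u'_{m_{l+1}}\qquad\text{and}\qquad|m_{l+1}-m_l-w|\leq\epsilon w .
\]

There are many trials. By Lemma \ref{count} with $\delta=n^{-0.04}$, with probability $1-o(1)$ the times $m_l$ for $l\leq n^{0.27}$ exist, are at most $r$, and satisfy $|w_{m_l}-w|\leq2n^{0.41}$. Given $\cF_{m_{l-1}}$, the time $m_l$ depends only on $X'$, so $X_{m_l}\geq1$ with probability $1/2$. If this happens and the width is in the stated range, then $\xi_{m_l}(x_1)=u_{m_l}$. The up step of $\gamma'$ with this label comes after $(1+o(1))w$ further down steps with probability $1-o(1)$, and it is followed at once by a down step with probability at least $1/2$. In that event $l$ is a trial. Considering even $l$ only and comparing with independent coin tosses, we see that with probability $1-o(1)$ at least $n^{0.26}$ trials are completed by time $r$.

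At each trial condition on the past and on all of $X'$, and apply Lemma \ref{regen} to the sites in $(m_l,m_{l+1}]$. For $P$ take the sites in this interval that follow the labels $\xi_{m_l}(x_b)$, $b\geq2$. The event $\cR$ has conditional probability at least $cn^{-1/4}$. So with probability $1-o(1)$ it occurs at one of the first $n^{0.26}$ trials. Let $l$ be the first such trial and put $\mu=m_{l+1}$.

Let $\mathcal D$ be generated by the $x_b$, all of $X'$, the pair $(m_l,\mu)$, the $X_j$ with $j\leq m_l$ or $j>\mu$, and $(H_p)_{p\in P\cup\{\mu\}}$. Given $\mathcal D$, the label $T(\mu)$ is uniform on $u_\mu+1-A$. With probability $1-o(1)$ this law is within $O(\epsilon)$ of the uniform law on $I_\mu$. The map $g$ of the window $(\mu,r]$ is $\mathcal D$-measurable. By \eqref{cross}, the conditional law of $g(x_1)$ is therefore within $O(\epsilon)+o(1)$ of the uniform law on $I_r$, with probability $1-o(1)$.

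For $b\geq2$ the label $\xi_\mu(x_b)$ is $\mathcal D$-measurable. Indeed, either it equals $\xi_{m_l}(x_b)$, or the trajectory visits a site $p\in P$ and goes to $T(p)=u_p>u_{m_l}=u'_\mu$, whose next site exceeds $\mu$. The rest of the trajectory is also determined by $\mathcal D$, unless it uses an arc of $\gamma$ that \emph{straddles} $\mu$, meaning that its site exceeds $\mu$ and its label is at most $u_\mu$.

To exclude this, let $\mathcal S$ be the set of values $m_{l+1}$, over the first $n^{0.26}$ trials, for which $s_{m_{l+1}}\geq\eta(m_{l+1}-m_l)$. Then $\mu\in\mathcal S$, and $\E|\mathcal S|\leq Cn^{0.01}$ by \eqref{tail}. The set $\mathcal S$ is a function of $x_1$ and the paths. At most $\omega$ internal arcs straddle each of its elements, and each arc lies on at most one trajectory. So $x_b$ uses one of them with probability at most $Cn^{0.01}n^{0.41}/w+o(1)=o(1)$.

Thus all entries of \eqref{vector} other than $g(x_1)$ agree with $\mathcal D$-measurable variables with probability $1-o(1)$. As $\epsilon$ was arbitrary, the claim follows.
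\end{proof}

We return to the Dyck path. For $t\in J$ and $m=m(t)$, the \emph{gate} at $t$ is the window $(m,m+2r]$ if $w_m\geq0$, and $(m-2r,m]$ otherwise. Its \emph{entrance} is $I_m$ and its \emph{exit} is the section at its other end. It has two halves of length $r$, and it is calm if both are. Let $G_t$ be the partial map from the entrance to the exit obtained by following the orbit along a crossing trajectory of each half.

Given a finite set $F\subset J$, let $\cO$ be the $\sigma$-field generated by the steps of $\gamma$ outside the gates at times in $F$ and by the values of $u$ and $u'$ at the ends of their halves. With probability $1-o(1)$ all these pieces are disjoint. Given $\cO$, the halves are then independent, and each is uniform among the nonnegative fillings with the prescribed ends.

\begin{lemma}\label{gate}
Fix $k\geq0$ and $t\in F$. With probability $1-o(1)$ there are $\cO$-measurable sets of \emph{good} $k$-tuples in the entrance and in the exit, each omitting a fraction $o(1)$ of all $k$-tuples, such that for good $x$ and $y$
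\[
\P\big(\text{the gate is calm and } G_t(x_b)=y_b\text{ for all }b\ \big|\ \cO\big)\geq(1-o(1))\,|w_{m(t)}|^{-k}.
\]
\end{lemma}

\begin{proof}
Put $w=|w_{m(t)}|$. Let $Q_1,Q_2$ be the kernels of Lemma \ref{mix} for the two halves in the order the orbit meets them, transposed if the width is negative. By Lemma \ref{compare} and the convergence to $\ex$, the conclusion of Lemma \ref{mix} holds for both. With probability $1-o(1)$ every calm filling is nonnegative, and then conditioning on nonnegativity can only increase the probabilities $Q_i$. So the left side is at least $\sum_zQ_1(x,z)Q_2(z,y)$.

By Markov's inequality, all but a fraction $o(1)$ of the $x$ satisfy $\sum_z|Q_1(x,z)-w^{-k}|=o(1)$, and all but a fraction $o(1)$ of the $y$ satisfy $\sum_z|Q_2(z,y)-w^{-k}|=o(1)$. Call these good. There are $(1+o(1))w^k$ values of $z$. Now sum the inequality $\alpha\beta\geq1-|\alpha-1|-|\beta-1|$, valid for $\alpha,\beta\geq0$, with $\alpha=w^kQ_1(x,z)$ and $\beta=w^kQ_2(z,y)$.
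\end{proof}

\section{Meetings in a long window}\label{meeting}

A \emph{switch} is a pair of sites $\{2l-1,2l\}$ with $X_{2l-1}+X_{2l}=1$. To \emph{flip} it is to exchange these two values. This interchanges the step sequences up-down-down and down-up-down. It exchanges $T(2l-1)$ with $T(2l)$ and changes no other value of $T$. Two trajectories \emph{meet} at this switch if their first sites exceeding $2l-2$ are $2l-1$ and $2l$.

Lemma \ref{count} produces many meetings. To see that they involve many different pairs of trajectories, we study the distance between two of them. Let $(X_j)_{j\in\mathbb Z}$ be independent with the law above, put $u_0=0$, and define $T:\mathbb Z\to\mathbb Z$ by \eqref{formula}. For $d,d'\geq1$ let
\[
q(d,d')=\P(|T(d)-T(0)|=d').
\]
Reading the steps backwards and exchanging up with down shows that also
\begin{equation}\label{dual}
q(d,d')=\P(|T^{-1}(i+d)-T^{-1}(i)|=d')\qquad(i\geq1).
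\end{equation}

\begin{lemma}\label{transient}
The Markov chain with kernel $q$, started at $2$, never visits $1$ with some probability $p_0>0$.
\end{lemma}

\begin{proof}
Count the pairs of arcs whose sites differ by $d$ and whose labels differ by $d'$. By the ergodic theorem there are $(q(d,d')+o(1))N$ of them with sites in $[1,N]$. By \eqref{dual} there are $(q(d',d)+o(1))N$ with labels in $[1,N]$. Only $o(N)$ arcs have exactly one of their two indices in $[1,N]$, so $q$ is symmetric.

With probability at least $1/4$ we have $X_d\geq1$ and $u_d\leq4d$. In that event $T(d)-T(0)=u_d-1+s_0$. Since $s_0$ is independent of $X_1,\dots,X_d$, \eqref{tail} gives
\begin{equation}\label{jumps}
q(d,d')\geq c\,(d')^{-3/2}\qquad(d'\geq4d).
\end{equation}
In particular the chain is irreducible. Let $B_t$ be the set of integers in $[8^t,2\cdot8^t)$, and send flow $1/(|B_t||B_{t+1}|)$ from each point of $B_t$ to each point of $B_{t+1}$, for all $t\geq0$. This is a unit flow from $1$ to infinity. For the conductances $q$ its energy is at most $C\sum_t8^{-2t}8^{3t/2}<\infty$, and a reversible chain with such a flow is transient \cite{Lyons}. So there are arbitrarily large states from which $1$ is avoided with positive probability. By \eqref{jumps} one of them can be reached from $2$ in one step.
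\end{proof}

\begin{lemma}\label{rich}
There is $c_0>0$ such that for every $a>0$ there is $z_0(a)>0$ with the following property. Let $0<z\leq z_0(a)$, $Z=(z+o(1))n$ and $a\sqrt n\leq w\leq\sqrt n/a$. For large $n$, in the free model, with probability at least $c_0$ at least $c_0Z$ pairs of trajectories of the window $(0,Z]$ meet.
\end{lemma}

\begin{proof}
Put $\delta=1/2000$. By Doob's inequality we can make $\P(\omega>\delta^2w/2)$ as small as we wish by taking $z_0$ small.

Call $l$ \emph{admissible} if $2\leq l\leq Z/4$, $X_{2l-2}\geq2$, $|w_{2l}-w|\leq w/20$, and two trajectories meet at $\{2l-1,2l\}$. This event is in $\cF_{2l}$. By the law of large numbers, $(1+o(1))Z/64$ of the indices $l\leq Z/4$ give a switch with $X_{2l-2}\geq2$. If both sites of a switch are records, then two trajectories meet there. So by Lemma \ref{count} the expected number of admissible $l$ is at least $Z/200$.

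We claim that, given $\cF_{2l}$ with $l$ admissible, the two trajectories meet at no later switch with probability at least an absolute constant $c_2>0$. Counting each pair at its last meeting, the expected number of pairs that meet is then at least $c_2Z/200$. There are never more than $Z$ such pairs, so the lemma follows. We prove the claim in three steps.

\smallskip
\emph{Step 1: the trajectories separate.} Call a label \emph{fresh at $m$} if it lies in $(u_m-w/4,u_m]$. Since $X_{2l-2}\geq2$, the trajectories leave the switch with the labels $u_{2l}$ and $u_{2l}-2$, which are fresh at $2l$.

A \emph{round} starts from an index $m$ and two labels fresh at $m$. It moves them to their next sites $j<j'$ and then to the labels $T(j),T(j')$, and it replaces $m$ by $j'$. The round is \emph{regular} if $j,j'\in[m+w/2,m+2w]$ and if the sizes of the arcs used, the distance $j'-j$, and the distance between the new labels are all at most $w/10$. After a regular round the labels are again fresh. We use only $O(\sqrt w)$ rounds, covering $O(w^{3/2})$ sites. We give up if $|w_m-w|>w/10$ at the end of one of them, which has probability $o(1)$.

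The next sites of fresh labels are determined by the steps of $\gamma'$ after $m$. In a regular round, $T(j)$ and $T(j')$ are determined by the steps of $\gamma$ after $m$, so they are unchanged if the earlier steps are replaced by an independent infinite sequence. By \eqref{dual}, the successive distances can therefore be coupled, until regularity fails, with the chain of Lemma \ref{transient} started at $2$. The chain takes one step per round in Case 312 and two in Case 213.

Let $h=\lfloor\epsilon\sqrt w\rfloor$. The first $h$ rounds are regular with probability at least $1-C\epsilon-o(1)$. Indeed, by \eqref{tail} each arc has size greater than $w/10$ with conditional probability at most $Cw^{-1/2}$. When the sizes are small, the condition $j,j'\in[m+w/2,m+2w]$ fails with exponentially small probability. Finally, a distance $d$ is followed by a distance that is at most two arc sizes plus a sum of $d$ independent variables of mean one. With the sizes truncated at $w/10$, this bound has mean at most $d+C\sqrt w$. By optional stopping, the distance passes $w/10$ with probability at most $C(1+h\sqrt w)/w$.

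Fix a small absolute $\epsilon$. Then with probability at least $p_0/2$, the first $h$ rounds are regular and the two sites are adjacent in none of them.

\smallskip
\emph{Step 2: one label is randomized.} Let $t\leq h$. With probability at least $p_0/2$, the conditions just described hold up to the moment when the sites $j<j'$ of round $t$ have been found. At that moment $X_{m+1},\dots,X_{j'}$ are unexposed. Apply Lemma \ref{regen} to them with $P=\{j\}$ and error parameter $1/100$. The set $A'=A\cap(w/10,w/4]$ has at least $w/10$ elements, so with conditional probability at least $c/\sqrt w$ the event $\cR$ occurs and $s_{j'}\in A'$. This makes round $t$ irregular, so these events are disjoint for different $t$. Hence one of them occurs with probability at least an absolute constant $c_1>0$.

When it does, put $\mu=j'$. The first label $T(j)=u_j$ is fresh at $\mu$, because $s_\mu>\mu-j$ implies $H_j>H_\mu$ and so $u_\mu-u_j<w/10$. Given $\mu,u_\mu,u'_\mu$, the first label and $A'$, the second label $T(\mu)$ is uniform on a subset of $I_\mu$ with at least $w/10$ elements. The steps after $\mu$ are independent of all this.

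\smallskip
\emph{Step 3: there is no later meeting.} Repeat Steps 1 and 2 in the window $(\mu,Z]$ for the first label alone, with $P=\emptyset$. With probability at least $c_1$, decreasing this constant if necessary, its trajectory arrives after at most $h$ sites at a uniform element of a subset of some $I_{\mu'}$ of size at least $w/10$. Now apply Lemma \ref{count} to $(\mu',Z]$. If $z_0$ is small, then with probability at least $c_1/2$ the following hold: the first trajectory crosses $(\mu,Z]$, its first site there is at least $\mu+w/2$, it has at most $h+2Z/(\delta w)$ sites there, and that window has oscillation at most $\delta^2w$.

This event does not involve the second label. When it occurs, the number of labels of $I_\mu$ whose trajectory in $(\mu,Z]$ either fails to cross or meets the first trajectory is at most
\[
2\delta^2w+h+2Z/(\delta w)\leq w/20,
\]
again for small $z_0$. The second label avoids this set with probability at least $1/2$. Then there is no meeting at a switch beyond $\mu$. There is none between $2l$ and $\mu+1$ either, since sites in the same round were not adjacent and sites in different rounds are at least $w/2$ apart. This proves the claim with $c_2=c_1^2/5$.
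\end{proof}

\section{Passing between sections}\label{linking}

From now on all times in $J$ at which we place sections are rational. For a finite set $A$ of times let $I_A=\bigcup_{t\in A}I_{m(t)}$. For disjoint $A$ and $B$, let $N(A,B)$ be the number of labels in $I_A$ whose orbit next visits $I_A\cup I_B$ in $I_B$. This counts alternations between the two sets around the cycles of $\tau$. So it is symmetric, and it does not decrease when $A$ and $B$ are enlarged. It is at least the size of any family of orbit segments from $I_A$ to $I_B$ that share no arcs.

\begin{lemma}\label{link}
For every finite set of times $F_0$ and every $\epsilon>0$ there are a finite set $F_1\supset F_0$ and $c>0$ such that, for large $n$, the following has probability at least $1-\epsilon$. For every partition $F_1=A\cup B$ in which both parts meet $F_0$, we have $N(A,B)\geq c\sqrt n$.
\end{lemma}

\begin{proof}
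By Skorokhod's representation theorem we may assume that $\ex_n\to\ex$ almost surely. Call $s$ and $t$ \emph{linked} if there are a finite set $F\ni s,t$ and $c>0$ such that, for all large $n$, $N(A,B)\geq c\sqrt n$ for every partition of $F$ with $s\in A$ and $t\in B$. The property survives enlarging $F$, and so this is an equivalence relation. There are only countably many choices of $F$. It therefore suffices to prove that almost surely all times are linked.

Suppose that $D$ has no zero in $[s,t]$. Cut this interval into windows whose oscillation is eventually at most a quarter of their absolute width. By \eqref{cross} the ends of each are linked, so $s$ and $t$ are linked. This settles Case 312.

In Case 213 the zeros of $D$ have to be bypassed along long arcs. Extend $D(t)=\ex(t)-\ex(1-t)$ to $(0,1)$, and call $1-t$ the mirror image of $t$. If $D(t)\neq0$, let $\kappa(t)$ be the class of the rational times near $\min(t,1-t)$. The function $\kappa$ is locally constant.

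Fix a rational $t_0\in J$. For $0<y<\ex(t_0)$ let $\alpha(y)$ be the last time before $t_0$, and $\beta(y)$ the first time after $t_0$, at which $\ex$ equals $y$. We use the following standard fact. On finitely many disjoint compact subintervals of $(0,1)$, the law of $\ex$ is absolutely continuous with respect to that of independent Brownian motions, each run in either direction from a starting value distributed according to Lebesgue measure.

\smallskip
\emph{Claim 1. Almost surely $D(\alpha(y))\neq0$ and $D(\beta(y))\neq0$ for all $y$.}

We treat $\beta$, as $\alpha$ is similar. Almost surely $\beta$ never takes the value $1/2$. So each $\beta(y)$ is a time at which $\ex$ attains its running minimum on some rational interval disjoint from its mirror image. It suffices to show that for independent Brownian motions $W$ and $W'$, and almost every value of $W(0)-W'(0)$, we never have $W=W'$ at a time when $W$ is at its running minimum.

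Let $Y_x$ be the value of $W'-W'(0)$ when $W$ first goes below $W(0)-x$. This is a symmetric Cauchy process. Equality at a running minimum would make $W(0)-W'(0)$ a value, or a left limit, of the L\'evy process $Y_x+x$. By Kesten's criterion \cite[Theorem II.16]{Bertoin}, the range of a real L\'evy process with exponent $\Psi$ is almost surely Lebesgue null if $\int\operatorname{Re}\,(1+\Psi(\xi))^{-1}d\xi=\infty$. This holds for $\Psi(\xi)=|\xi|-i\xi$. Left limits add only countably many points, so the claim follows.

\smallskip
\emph{Claim 2. Almost surely $\kappa(\alpha(y))=\kappa(\beta(y))$ for all rational $y\in(0,\ex(t_0))$.}

Fix $y$. By Claim 1 the times $\alpha(y)$, $\beta(y)$ and their mirror images are distinct. Surround them by disjoint rational intervals, in mirror pairs, and replace $\ex$ on these by independent Brownian motions. By the strong Markov property, the paths going left from $\alpha(y)$ and right from $\beta(y)$, together with the paths at the mirror times, have the increments of four independent Brownian motions. Consider the event that the oscillation is less than $h/10$ on the mirror image of each of
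\[
K_1=[\alpha(y-h),\alpha(y)],\qquad K_2=[\beta(y),\beta(y-h)].
\]
For four Brownian motions its probability is positive and, by scaling, independent of $h$. By Blumenthal's zero-one law it occurs for arbitrarily small $h$. The same is then true for $\ex$. Choose such an $h$ so small that $K_1$, $K_2$ and their mirror images are disjoint and contain no zero of $D$. Enlarge $K_1$ and $K_2$ slightly to rational intervals. Each of them, with its mirror image, gives a window whose two ends are linked.

For each level between $(y-h)\sqrt{2n}$ and $y\sqrt{2n}$ there is one arc of $\gamma$ passing over time $2nt_0$. Of these, $(h-o(1))\sqrt{2n}$ have their down step in the second window and their up step in the first. Follow the orbit forwards from such an arc while it uses internal arcs of the first window. It stops either at one of the two sections bounding that window, or at a down step of $\gamma$ whose partner is not in the same piece. In each piece the number of such down steps is the height at the left end minus the minimum height. This is less than $h\sqrt{2n}/10$ for both pieces: on $K_1$ the minimum of $\ex$ is at the left end, and on its mirror image the oscillation is small.

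Likewise follow the orbit backwards through the second window. It stops at a bounding section or at an up step of $\gamma$ whose partner is not in the same piece. The minimum of $\ex$ on $K_2$ is at the right end, so each piece has fewer than $h\sqrt{2n}/10$ such up steps. We are left with at least $h\sqrt{2n}/2$ orbit segments, sharing no arcs, from the sections of the second window to those of the first. A partition must either separate the two ends of one window or be crossed by all these segments. Thus the ends of the two windows are linked, which proves the claim.

\smallskip
The local minima of $\ex$ have distinct values, so at each $y$ at least one of $\alpha$ and $\beta$ is continuous. By the two claims, $\kappa(\alpha(\cdot))$ is constant on the rationals near each $y\in(0,\ex(t_0))$, and hence on all rationals in that interval. Almost surely $\alpha(y)\to t_0$ as $y\uparrow\ex(t_0)$, so the constant is $\kappa(t_0)$. For two choices of $t_0$ the functions $\alpha$ agree for small $y$. Hence all times are linked.
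\end{proof}

\section{Application to long cycles}\label{application}

We first check that a typical orbit soon reaches a gate.

\begin{lemma}\label{hit}
For every $\epsilon>0$ there are a finite set of times $F_0\ni1/4$ and $M<\infty$ such that, for large $n$, the orbit of a uniformly random point visits $I_{F_0}$ within $M\sqrt n$ steps with probability at least $1-\epsilon$.
\end{lemma}

\begin{proof}
Take $\delta$ small and then let $F_0$ be a fine grid in $J$. The function $D$ is continuous and almost everywhere nonzero. So with probability close to one, the windows of the grid that satisfy the hypotheses of Lemma \ref{count} and have $|w_m|\geq\delta\sqrt n$ cover nearly all sites in $nJ$. In these windows all but a fraction $6\delta$ of the sites lie on crossing trajectories with at most $\sqrt n/\delta^2$ sites. In Case 312 this accounts for nearly all points. The same is true in Case 213, since each such site $j$ gives two points, $\theta(j)>n/2$ and $T(j)<n/2$.
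\end{proof}

Now place gates at a finite set $F\supset F_0$, and recall the $\sigma$-field $\cO$. Call a down step of $\gamma$ outside the gates \emph{safe} if, for all calm fillings of the gates, it is paired with one and the same up step outside the gates.

Only $O(n^{0.41})$ outside down steps are unsafe, provided a calm filling exists. To see this, read backwards from a down step to level $\ell$. The step is safe unless, before any outside up step from level $\ell$, we come to a piece of a half-gate whose initial height is within $n^{0.41}+1$ of $\ell$. Between two down steps to level $\ell$ there is always an up step from that level. So each such piece and level is the first encountered for at most one down step.

Let $p$ be an exit label, or the label of an up step outside the gates. Follow its orbit until it is in $I_F$. If only safe down steps are used, call the label reached $\lambda(p)$. If the up step $p$ is outside the gates, then the down step $\theta(p)$ is inside a gate only when $p\in I_F$. If $p$ is an exit label, then $\theta(p)$ is outside the gates. It follows that $\lambda$ is the same for all calm fillings, and we regard it as an $\cO$-measurable map. On the exit labels it is injective and is defined with $O(n^{0.41})$ exceptions. The corresponding orbit segments are disjoint.

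Fix $K$. The \emph{itinerary} of a point $x$ is the sequence
\[
x^1=\lambda(x),\quad y^1=G(x^1),\quad x^2=\lambda(y^1),\quad\dots,\quad y^K=G(x^K),\quad x^{K+1}=\lambda(y^K),
\]
where $G$ is the map $G_t$ of the gate being entered. In the \emph{ideal itinerary}, each $y^i$ is instead a new uniform element of the exit of that gate. Call $x$ \emph{prompt} if $\lambda(x)$ is defined and is reached within $M\sqrt n$ steps. A uniform point lies in a gate with probability $O(r/n)$, and meets an unsafe step within $M\sqrt n$ steps with probability $o(1)$. So it is prompt with probability at least $1-\epsilon-o(1)$.

\begin{lemma}\label{itinerary}
Let $x_1,x_2$ be independent uniform points. Their itineraries can be coupled with two ideal itineraries, independent given $\cO,x_1,x_2$, so that outside an event of probability $o(1)$ the following hold whenever both points are prompt. The gates are calm, the true and ideal itineraries are defined and agree, the $2K+2$ entrance labels are distinct, and the orbit segments they describe have total length $o(n)$.
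\end{lemma}

\begin{proof}
Condition on $\cO$. Outside an event of arbitrarily small probability, all entrances and exits have between $c\sqrt n$ and $C\sqrt n$ labels. At most $M\sqrt n+1$ prompt points have a given value of $\lambda$, and $\lambda$ is injective on exits. So, for prompt starting points, any given list of $2K+2$ entrance labels has ideal probability $O(n^{-(K+1)})$. Any given list of $2K$ exit labels has ideal probability $O(n^{-K})$.

Hence, except with probability $o(1)$, the ideal itineraries are defined, have no repeated label, and use at each gate a good tuple of entrance labels and a good tuple of exit labels. Fix such a pair of itineraries. By Lemma \ref{gate} and the independence of the gates, the probability given $\cO,x_1,x_2$ that the gates are calm and produce this pair is at least $1-o(1)$ times its ideal probability. This gives the coupling.

The segment from a uniform exit label to the next entrance has expected length $O(\sqrt n)$, because these segments are disjoint. A passage through a gate takes $O(r)$ steps. So the total length is $o(n)$ with probability $1-o(1)$.
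\end{proof}

\begin{proof}[Proof of Theorem \ref{sample}]
We may assume $k\geq2$. Sampling with or without replacement makes a difference of $o(1)$. Let $\Omega=\{w_{m(1/4)}>0\}$, and let $f$ be a bounded Lipschitz function of $(\ex_n,x_1/n,\dots,x_k/n)$. We show that for every $\rho\in S_k$
\begin{equation}\label{goal}
\E\big[f\,\cf_\Omega\,\cf_{\{\iota_n=\rho\}}\big]-\E\big[f\,\cf_\Omega\,\cf_{\{\iota_n=\rho\circ(1\,2)\}}\big]\longrightarrow0 .
\end{equation}
Renumbering the points gives the same for every transposition, so $\E[f\cf_\Omega\cf_{\{\iota_n=\rho\}}]=\E[f\cf_\Omega]/k!+o(1)$. In Case 312, $\P(\Omega)\to1$ and the theorem follows. In Case 213, reversing $\gamma$ changes the sign of every width and replaces $\tau$ by $T'\theta=\tau^{-1}$, and hence $\iota_n$ by its inverse. So the same conclusion holds on $\{w_{m(1/4)}<0\}$, and again the theorem follows.

To prove \eqref{goal}, fix $\epsilon>0$. We construct an involution on a subset of $\Omega$ that misses probability at most $O(\epsilon)+o(1)$.

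\smallskip
\emph{Step 1: the choice of gates.} Take $F_0$ and $M$ from Lemma \ref{hit}, and then $F_1$ from Lemma \ref{link}. Choose $a\in(0,1)$ so that, with probability at least $1-\epsilon$, the quantities $|w_m|$, $H_m$ and (in Case 213) $H'_m$ at $m=m(1/4)$ lie in $[2a\sqrt n,\sqrt n/(2a)]$. Let $C=C(a,1/4,1/3)$ be as in Lemma \ref{compare}, and choose $\nu\geq2$ with $C(1-c_0)^\nu\leq\epsilon$.

Put $t_i=1/4+iz$ for $0\leq i\leq\nu$, where $z\leq z_0(a)$ is rational. Take $z$ so small that $t_\nu<1/3$, that $(t_0,t_\nu]$ contains no point of $F_1$, and that with probability at least $1-\epsilon$ the window $(m(t_0),m(t_\nu)]$ has oscillation at most $a\sqrt n/10$. Place gates at $F=F_1\cup\{t_1,\dots,t_\nu\}$.

For $1\leq i\leq\nu$, \emph{zone $i$} is the window $(m(t_{i-1})+2r,\,m(t_i)]$. Call it \emph{rich} if the number of pairs of its trajectories that meet is at least $c_0$ times its length. In the free model, a zone whose initial width is in $[a\sqrt n,\sqrt n/a]$ is rich with conditional probability at least $c_0$ given the past, by Lemma \ref{rich}. Lemma \ref{compare} now shows that on $\Omega$, outside probability $O(\epsilon)+o(1)$, all widths between $t_0$ and $t_\nu$ are in this range and some zone is rich. The zones then lie between consecutive gates, so they are $\cO$-measurable.

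\smallskip
\emph{Step 2: the orbits visit the zones many times.} For $s,t\in F$ let $N_{st}$ be the number of labels in $I_{m(s)}$ whose orbit next visits $I_F$ in $I_{m(t)}$. The first-return map to $I_F$ is a permutation, so row $s$ and column $s$ of this matrix both sum to $|I_{m(s)}|$. Thus the Markov chain with transition probabilities $N_{st}/|I_{m(s)}|$ has a positive stationary measure, and its recurrent classes are the connected components of the graph of nonzero entries. When the gates are calm, \eqref{cross} shows that the gates visited by an ideal itinerary have these transition probabilities up to $o(1)$.

Join $s$ to $t$ if $\max(N_{st},N_{ts})\geq c'\sqrt n$, and let $F^*$ be the component of $1/4$. Then
\[
N(F\setminus F^*,F^*)\leq|F|^2c'\sqrt n .
\]
Choose $c'$ small. By Lemma \ref{link}, $F_0\subset F^*$ outside probability $\epsilon$. On the event of Step 1, every $t_i$ is in $F^*$ by \eqref{cross}. A point that reaches $I_{F_0}\subset I_{F^*}$ within $M\sqrt n$ steps, but whose first gate is not in $F^*$, passes on the way through one of the labels counted by $N(F\setminus F^*,F^*)$. The fraction of such points is at most $2M|F|^2c'\leq\epsilon$. So, outside probability $O(\epsilon)+o(1)$, the points $x_1$ and $x_2$ are prompt and their first gates are in $F^*$.

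Choose $R$ with $(1-c_0za^2)^R\leq\epsilon$. Started in $F^*$, the chain almost surely contains as a subsequence the list $t_0,\dots,t_{\nu-1}$ repeated $R$ times. Outside probability $\epsilon$, the row sums of $(N_{st}/\sqrt n)$ lie in a fixed compact subset of $(0,\infty)$. The nonnegative matrices with such row sums, matching column sums, and a prescribed set of entries at least $c'$ form a compact set. So by Dini's theorem there is a $K$, independent of $n$, such that the subsequence appears among the first $K$ states with probability at least $1-\epsilon$. We use itineraries of this length.

\smallskip
\emph{Step 3: the orbits reach a switch.} Explore the true orbits of $x_1$ and $x_2$ by the following rule. Make attempts in zones $1,\dots,\nu,1,\dots,\nu,\dots$ in this order, $R$ times around. To begin an attempt, advance each orbit to its next visit to the section at the left end of the zone. Then follow the two trajectories of the zone from their first sites. If the two current sites form a switch, stop. Otherwise advance the orbit with the smaller site to its next site. If a trajectory ends, go on to the next attempt.

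If the two trajectories meet at $\{2l-1,2l\}$, then the rule stops there or earlier, because it never advances an orbit that is beyond $2l-2$ while the other is not. In the ideal itineraries, the labels with which the attempts in a given zone begin are independent and uniform. For a rich zone, each such pair meets with probability at least $c_0za^2$. By Steps 1 and 2 and Lemma \ref{itinerary}, the rule therefore stops on $\Omega$, outside probability $O(\epsilon)+o(1)$.

With the same exceptions, all the explored points are distinct, since a repeated point would produce a repeated entrance label. There are $o(n)$ of them, so with probability $1-o(1)$ they include none of $x_3,\dots,x_k$.

\smallskip
\emph{Step 4: the involution.} Let $E\subset\Omega$ be the event that
\begin{enumerate}
\item $w_{2l}>0$ and $H_{2l}>0$ whenever $m(t_0)\leq2l\leq m(t_\nu)$, and $H_{2l}\leq n^{2/3}$ for all $l$;
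\item the rule stops, and the explored points are distinct and include none of $x_3,\dots,x_k$.
\end{enumerate}
We have shown that $\P(\Omega\setminus E)=O(\epsilon)+o(1)$. On $E$, flip the switch $\{2l-1,2l\}$ at which the rule stops. By (1) the result is a Dyck path. The flip preserves the set of switches, the heights $H_j$ at even $j$, and the path $\gamma'$ up to site $m(t_\nu)$. It replaces $\tau$ by $\tau\circ(p\ p')$, where $p=\theta(2l-1)$ and $p'=\theta(2l)$ are the last explored points of the two orbits.

The rule has not used the values $\tau(p)$ and $\tau(p')$. So after the flip it explores the same points and stops at the same switch. The flip is therefore a measure-preserving involution of $E$. It exchanges the continuations of the two explored segments, which start at $x_1$ and $x_2$ and contain no other sampled point. Hence it replaces $\iota_n$ by $\iota_n\circ(1\,2)$. It fixes the sampled points and changes $\ex_n$ by $O(n^{-1/2})$. The left side of \eqref{goal} is thus $O(\epsilon)+o(1)$, and $\epsilon$ was arbitrary.
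\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p\geq2$ let $\Sigma_p=\sum_i(|C_i|/n)^p$. Up to $o(1)$, a product $\Sigma_{p_1}\cdots\Sigma_{p_l}$ is the conditional probability given $\tau_n$ that $l$ groups of $p_1,\dots,p_l$ sampled points each lie within one cycle. This event is determined by the induced permutation. A uniform element of $S_n$ induces an exactly uniform element of $S_k$, and its cycle lengths converge to $\mathrm{PD}(1)$. So Theorem \ref{sample} gives, for bounded continuous $f$,
\[
\E\big[f(\ex_n)\,\Sigma_{p_1}\cdots\Sigma_{p_l}\big]\longrightarrow\E f(\ex)\cdot\E\prod_{j=1}^l\sum_i\Lambda_i^{p_j}.
\]
The decreasing nonnegative sequences with sum at most one form a compact space in the product topology. On it the power sums with $p\geq2$ are continuous and separate points. By the Stone-Weierstrass theorem, $(\ex_n,(|C_i|/n)_i)$ converges in distribution to $(\ex,(\Lambda_i)_i)$. Since $\sum_i\Lambda_i=1$, the lengths also converge in $\ell^1$.

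Finally let $\varphi$ be continuous on $[0,1]$ with integral zero. By Theorem \ref{sample} with $k=2$,
\[
\E\sum_i\Big(\frac1n\sum_{x\in C_i}\varphi(x/n)\Big)^2=\E\big[\varphi(x_1/n)\varphi(x_2/n)\cf_{\{\iota_n=(1\,2)\}}\big]+o(1)\longrightarrow0 .
\]
So the empirical measure of each cycle is asymptotically its mass times Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{numbers} and \ref{trees}]
For $\mathrm{PD}(1)$, the variable $\Lambda_1$ has a continuous law with mean $0.6243\ldots$ and $\P(\Lambda_1>1/2)=\log2$ \cite{SL}, and a size-biased pick from $(\Lambda_i)$ is uniform on $[0,1]$. Corollary \ref{numbers} thus follows from the convergence in $\ell^1$. If $\gamma$ is the contour path of a plane tree, its arcs correspond to the non-root vertices. The label of an arc is the preorder number of its vertex and the site is the postorder number. So Corollary \ref{trees} is Case 312 of Theorem \ref{main}.
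\end{proof}

\end{document}
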